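\documentclass[12pt]{article}
\usepackage[top=25truemm,bottom=27truemm,left=22truemm,right=22truemm]{geometry}
\usepackage{amsmath,amssymb,bm,indentfirst,hyperref}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{\large\bf Sub-Poissonian gravitons from radiation reaction\\ in inspiraling binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gravitational waves from a binary are usually assigned a coherent state, and it has been proposed that a primordial squeezed state with a suitable phase could make their graviton statistics sub-Poissonian. In this paper, we show that no primordial squeezing is needed. Once the orbit is allowed to recoil, conservation of angular momentum fixes the number of gravitons emitted in a frequency band, up to small contributions from the band edges and the higher multipoles. For an adiabatic circular inspiral in the Minkowski vacuum, we obtain the leading Fano factor in closed form. It is about $0.04$ for the masses of GW150914 between 10 and 20~Hz, and it tends to zero at low frequency. We then allow any homogeneous, isotropic and unpolarized Gaussian background, and derive an asymptotically necessary and sufficient condition for the emitted waves to be nonclassical. The condition does not involve the squeezing phase, and intensity interferometry behind a passive filter attains it. For inflation at the GUT scale, it can be met by binaries of planetary mass but not by those of stellar mass. These results concern the emitted state and do not imply that it can be measured with realistic detectors.
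\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

Whether gravitational radiation has properties that no classical field can reproduce is a basic question for quantum gravity. Since individual gravitons appear to be out of reach~\cite{Dyson}, attention has turned to the fluctuations of states that contain many of them~\cite{PWZ,KST0}. The fluctuation of the graviton number is particularly useful. For a mixture of coherent states, the Fano factor
\begin{equation}
F=\frac{\Var(n)}{\av{n}}
\end{equation}
is at least unity. A value $F<1$ is therefore a signature of nonclassicality, and it is encoded in Hanbury Brown--Twiss (HBT) correlations~\cite{HBT,KS,Guerreiro1,Toccacelo}.

It is then natural to ask which sources produce such states. Squeezing has been studied for nonlinear gravitational interactions~\cite{MW,Guerreiro2} and for superradiant axion clouds~\cite{Dorlis}. For binaries, Kanno, Soda and Taniguchi found a nearly coherent state, with a squeezing parameter of order $10^{-4}$ for GW150914~\cite{KST1}. The relation between classical radiation and Poisson statistics has also been examined with scattering amplitudes~\cite{BGJ}.

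The work closest to ours is Ref.~\cite{KST2}, where the binary displaces the squeezed state left by inflation~\cite{GS}. For one pair of plane waves whose displacement is aligned with the squeezing phase, that paper obtained $F<1$ at frequencies $f\gtrsim0.2$~Hz for GW150914. It is known, however, that the phase correlations of relic gravitons are inaccessible to a local observer~\cite{AFP}. Recent studies have shown more generally that the squeezing of global modes is lost or strongly reduced in the modes that a detector sees~\cite{Miyauchi,Fang,Bao}.

In Refs.~\cite{KST1,KST2} the orbit is prescribed. In this paper, we show that removing this assumption changes the statistics at leading order. The idea is simple. A circular orbit with angular momentum $J$ radiates at a frequency determined by $J$, and each quadrupole graviton lowers $J$ by two units. The number of gravitons emitted while the frequency rises from $f_a$ to $f_b$ should thus be
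\begin{equation}
n\simeq\frac{J(f_a)-J(f_b)}{2}\ ,
\label{idea}
\end{equation}
whatever the emission times are. A binary that happens to emit faster also leaves the band sooner. This argument is only a guide, because a graviton does not have both a sharp frequency and a sharp emission time. Our task is to calculate the fluctuation around Eq.~\eqref{idea}.

We obtain two results. First, for quadrupole radiation in the vacuum, the variance comes only from the two edges of the band:
\begin{equation}
\Var(n)\simeq\frac{2}{5\pi}\sum_{f=f_a,f_b}\frac{d\av{n}}{df}\sqrt{\dot f}\ .
\label{intro1}
\end{equation}
Hence $F\sim\sqrt{\dot f}/\Delta f\ll1$, where $\Delta f=f_b-f_a$. In contrast to Ref.~\cite{KST2}, this requires no squeezed background, no alignment of phases and no lower bound on the frequency. Second, in a background with occupation number $\bar n$, the waves emitted in a narrow band are nonclassical if and only if
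\begin{equation}
1+2\bar n<0.315\left(\frac{\Delta f^2}{\dot f}\right)^2 ,
\label{intro2}
\end{equation}
to leading order for a slow inspiral. Equations~\eqref{mainvar} and \eqref{criterion} give the general forms of these results, with higher multipoles and for wide bands.

The mechanism has relatives in quantum optics. A regular supply of excitations makes a laser sub-Poissonian~\cite{GolubevSokolov,Yamamoto}. A Kerr nonlinearity combined with frequency selection reduces photon number noise~\cite{Friberg,Rivera}. The recoil of a free mass squeezes the light reflected from it~\cite{Kimble}. Our method is the input--output theory of Gardiner and Collett~\cite{GC}. To our knowledge, the effect on the gravitons from an inspiral and the results above have not been obtained before.

Section 2 formulates the counting statistics behind a frequency filter. In Section 3, we derive the fluctuations of the waves emitted by a recoiling binary. Section 4 gives the Fano factor in a band, and Section 5 gives the criterion for nonclassicality and applies it to inflation. We conclude in Section 6. The appendices contain the asymptotic estimates and an independent check in an exactly solvable cascade. We set $c=\hbar=1$.

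\section{Hanbury Brown--Twiss interferometry with a filter}

In this section, we recall what is measured by a counter placed behind a passive filter.

\subsection{Fano factor}

Let $b_c(\omega)$ annihilate an outgoing graviton of frequency $\omega$ in the multipole $c$, with $[b_c(\omega),b^\dagger_{c'}(\omega')]=\delta_{cc'}\delta(\omega-\omega')$. A filter transmits each graviton with probability $w_c(\omega)\in[0,1]$. We define
\begin{equation}
N_w=\sum_c\int d\omega\,w_c(\omega)\,b_c^\dagger(\omega)b_c(\omega)\ .
\end{equation}
The number $n$ of transmitted gravitons satisfies $\av{n}=\av{N_w}$ and $\av{n(n-1)}=\av{:\!N_w^2\!:}=\av{N_w^2}-\av{N_{w^2}}$. It follows that
\begin{equation}
F=1+\frac{\Var(N_w)-\av{N_{w^2}}}{\av{N_w}}\ ,\qquad
g^{(2)}\equiv\frac{\av{n(n-1)}}{\av{n}^2}=1+\frac{F-1}{\av{n}}\ .
\label{fano}
\end{equation}
Here $g^{(2)}$ is the normalized correlation of the time-integrated counts in the two arms of an HBT interferometer.

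\subsection{Criterion for nonclassicality}

Equation~\eqref{fano} shows that the count is sub-Poissonian exactly when
\begin{equation}
\Var(N_w)<\av{N_{w^2}}\ .
\label{subP}
\end{equation}
This condition is unchanged when $w_c$ is multiplied by a common positive constant. We may thus use any bounded nonnegative weights.

We call a state classical if it is a mixture of coherent states. A Gaussian state is classical if and only if no quadrature has a variance below its vacuum value. Indeed, this is the condition for the excess of its covariance over that of the vacuum to be the covariance of a random displacement.

\section{Quantum state of gravitons from an inspiral}

We first specify the gravitons incident on the binary, and then find how the binary transforms them.

\subsection{Incoming state}

We take a homogeneous, isotropic and unpolarized Gaussian state with zero mean and occupation number $\bar n(\omega)$. The Minkowski vacuum has $\bar n=0$. For de Sitter inflation followed by radiation domination, we use the same spectrum as Ref.~\cite{KST2},
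\begin{equation}
\bar n=\sinh^2r_k=\frac14\left(\frac{f_1}{f}\right)^4,\qquad
f_1\simeq10^9\sqrt{\frac{H}{10^{-4}M_{\rm p}}}~{\rm Hz}\ ,
\label{inflation}
\end{equation}
where $H$ is the Hubble rate during inflation.

We expand the field in multipoles about the binary, with the $z$ axis along its angular momentum. Let $m_c$ be the azimuthal number of the multipole $c$. A rotation by $\alpha$ about this axis multiplies $\av{b_c^{\rm in}b_{c'}^{\rm in}}$ by $e^{-i(m_c+m_{c'})\alpha}$, so isotropy makes this correlation vanish unless $m_c+m_{c'}=0$. A circular binary couples resonantly only to $m_c>0$. For these modes,
\begin{equation}
\av{b_c^{\rm in}(\omega)b_{c'}^{\rm in}(\omega')}=0\ ,\qquad
\av{b_c^{{\rm in}\dagger}(\omega)b_{c'}^{\rm in}(\omega')}=\bar n(\omega)\,\delta_{cc'}\delta(\omega-\omega')\ .
\label{instate}
\end{equation}
The squeezing phase has dropped out exactly. In particular, the alignment assumed in Ref.~\cite{KST2} for one pair of plane waves cannot hold for the emitted wave as a whole. For the same reason, decoherence of the primordial pair correlations does not affect our results.

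\subsection{Binary with radiation reaction}

We describe the circular orbit by its phase $\Phi$ and angular momentum $J$, with $[\Phi,J]=i$. Its energy is $E(J)$ and its angular frequency is $\Omega=dE/dJ$. The orbit interacts with gravitons through the linear coupling $h_{ij}T^{ij}$. By rotational invariance, emission into the multipole $c$ lowers $J$ by $m_c$. The resonant part of the Hamiltonian is therefore
\begin{equation}
\hat H=E(J)+\sum_c\int d\omega\,\omega\,b_c^\dagger(\omega)b_c(\omega)
+i\sum_c\left(b_c^\dagger L_c-L_c^\dagger b_c\right),\qquad
L_c=A_c(J)\,e^{-im_c\Phi}\ ,
\label{ham}
\end{equation}
where $b_c=\int d\omega\,b_c(\omega)/\sqrt{2\pi}$. The emission rate $\Gamma_c=A_c^2$ is the classical power in the multipole divided by $m_c\Omega$. We keep an arbitrary finite number of multipoles.

Equation~\eqref{ham} defines the model used in this paper. It contains the usual rotating-wave and Markov approximations~\cite{GC}: each coupling is evaluated at the resonant frequency $m_c\Omega$, its phase is absorbed into $b_c(\omega)$, and the frequency integrals are extended to the real line. We omit fluctuations of the eccentricity, the orbital plane and the center of mass. They oscillate at the orbital frequency in the corotating frame, and so do not beat resonantly with the mean wave. As in Ref.~\cite{KST2}, the bodies are point particles with given masses.

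The symbols $A$ and $\Gamma$ without a subscript refer to the dominant mode $(\ell,m)=(2,2)$. For this mode we define
\begin{equation}
\omega(t)=2\Omega=2\pi f\ ,\qquad \kappa=\dot\omega\ ,\qquad
\rho=\frac{\Gamma}{\kappa}\ ,\qquad \epsilon=\frac{\kappa}{\omega^2}\ .
\end{equation}
Thus $\rho$ is the mean number of gravitons per unit $\omega$. The approximations above require $\epsilon\ll1$. For total mass $M$, symmetric mass ratio $\nu$ and chirp mass $\cM=\nu^{3/5}M$, the leading post-Newtonian expressions are~\cite{Blanchet}
\begin{equation}
v=(\pi GMf)^{1/3},\qquad J=\frac{\nu GM^2}{v}\ ,\qquad
\rho\,\omega=\frac J6\ ,\qquad
\epsilon=\frac{48}{5}\nu v^5=\frac{48}{5}(\pi G\cM f)^{5/3}.
\label{newton}
\end{equation}
All other rates are at most of order $v^2\Gamma$.

The field obeys $\dot b_c(\omega)=-i\omega b_c(\omega)+L_c/\sqrt{2\pi}$. Integrating this equation gives $b_c=b_c^{\rm in}+L_c/2$ at the source, and
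\begin{equation}
b_c^{\rm out}(t)=b_c^{\rm in}(t)+L_c(t)\ .
\label{inout}
\end{equation}
We introduce amplitude and phase quadratures by $X_c+iY_c=2e^{im_c\Phi}b_c^{\rm in}$. Up to ordering terms of relative order $1/J$, the equations of motion of the orbit are
\begin{equation}
\dot J=-\cT-\sum_c m_cA_cX_c\ ,\qquad
\dot\Phi=\Omega+\sum_c\frac{dA_c}{dJ}\,Y_c\ ,\qquad
\cT\equiv\sum_cm_c\Gamma_c\ .
\label{eom}
\end{equation}
Without $X_c$ and $Y_c$, these describe the classical inspiral driven by the torque $\cT$. By Eq.~\eqref{instate}, the nonzero symmetrized correlations of the noise near resonance are
\begin{equation}
\av{X_c(t)X_c(t')}=\av{Y_c(t)Y_c(t')}=\sigma_c\,\delta(t-t')\ ,\qquad
\sigma_c=1+2\bar n(m_c\Omega)\ .
\label{noise}
\end{equation}
We write $\sigma$ for the $(2,2)$ value. We assume that $\bar n$ is smooth and that the $\sigma_c$ differ by bounded factors over the frequencies involved.

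\subsection{Fluctuations of the outgoing waves}

Since $J\sim10^{79}$ for GW150914, we linearize about the classical inspiral. This gives the leading term as $J\to\infty$ at fixed $\epsilon$, $\sigma$ and observation time. The largest fluctuation during the passage through a band is $\delta\Phi\sim\epsilon^{-1}\sqrt{\sigma/J}$. The neglected terms in a count are then of size $J\delta\Phi^2\sim\sigma/\epsilon^2$, far below its standard deviation in every example given below.

From now on, $A_c$, $\Omega$, $\Phi$ and $\cT$ denote classical functions of time. We write $\delta J=-\cT\tau$, so that $\tau$ is the time by which the inspiral is ahead of its mean. Equations~\eqref{inout} and \eqref{eom} become
\begin{align}
\dot\tau&=\frac1\cT\sum_cm_cA_cX_c\ ,&
\delta\dot\Phi&=\dot\Omega\,\tau-\frac1\cT\sum_c\dot A_cY_c\ ,\label{lin1}\\
\delta X_c^{\rm out}&=X_c+2\dot A_c\tau\ ,&
\delta Y_c^{\rm out}&=Y_c-2m_cA_c\,\delta\Phi\ .\label{lin2}
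\end{align}
The outgoing state is Gaussian. A prescribed orbit corresponds to $\tau=\delta\Phi=0$, for which the binary only displaces the incoming state. Over a time $T$, however, the last term in $\delta Y^{\rm out}$ is of order $\kappa T^2$ times the incoming noise. Although radiation reaction is weak in each orbit, $\kappa T^2$ is of order $1/\epsilon$ for the passage through an octave.

Consider a general quadrature, specified by real functions $U_c(t)$ and $V_c(t)$:
\begin{equation}
\cQ=\sum_c\int dt\,A_c\left(U_c\,\delta X_c^{\rm out}+V_c\,\delta Y_c^{\rm out}\right),\qquad
\cV_0=\sum_c\int dt\,\Gamma_c\left(U_c^2+V_c^2\right).
\label{Q}
\end{equation}
Here $\cV_0$ is its variance in a coherent state. We define two auxiliary functions $y(t)$ and $W(t)$ by
\begin{equation}
\frac{d}{dt}(\cT y)=2\sum_cm_c\Gamma_cV_c\ ,\qquad
\frac{d}{dt}(\cT W)=\sum_c\dot\Gamma_cU_c+\cT\dot\Omega\,y\ ,
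\label{aux}
\end{equation}
with $\cT y=\cT W=0$ in the far future. The terms of $\cQ$ that contain $\tau$ and $\delta\Phi$ are then
\begin{equation}
\int dt\left[\tau\frac{d}{dt}(\cT W)-\cT\dot\Omega\,y\,\tau-\delta\Phi\frac{d}{dt}(\cT y)\right].
\end{equation}
Suppose that $\cT y$ and $\cT W$ also vanish in the far past. Integrating by parts and using Eq.~\eqref{lin1}, we obtain
\begin{equation}
\cQ=\sum_c\int dt\,A_c\left(D_cX_c+Z_cY_c\right),\qquad
D_c=U_c-m_cW\ ,\qquad Z_c=V_c-\frac{\dot A_c}{A_c}\,y\ .
\label{master}
\end{equation}
Hence the variance is
\begin{equation}
\cV\equiv\Var(\cQ)=\sum_c\int dt\,\sigma_c\Gamma_c\left(D_c^2+Z_c^2\right).
\label{variance}
\end{equation}

The fluctuation of $N_w$ is a quadrature of this kind. With the mean wave $\beta_c=A_ce^{-im_c\Phi}$, linearizing $N_w$ gives $\delta N_w=\cQ$, where
\begin{equation}
w_c(i\partial_t)\,\beta_c=(U_c+iV_c)\,\beta_c\ ,\qquad \cV_0=\av{N_{w^2}}\ .
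\label{UV}
\end{equation}
The conditions in the far past hold automatically in this case. Both $w_c(i\partial_t)$ and $i\partial_t\,w_c(i\partial_t)$ are Hermitian, so their expectation values in $\beta_c$ are real. This gives
\begin{equation}
\int dt\,\Gamma_cV_c=0\ ,\qquad
\int dt\left(\dot\Gamma_cU_c-2m_c\Omega\,\Gamma_cV_c\right)=0\ .
\end{equation}
The first relation makes the total change of $\cT y$ vanish. After one integration by parts, the second does the same for $\cT W$. Physically, a spectrum is unchanged by a rotation or a time translation of the inspiral. The count therefore does not depend on the initial values of $\tau$ and $\delta\Phi$, and no special initial state of the orbit is required.

\section{Graviton statistics in a frequency band}

We now count the $(2,2)$ gravitons with $\omega_a<\omega<\omega_b$. The filter equals one on this band and zero otherwise, so that $n=N_w$. We write $B=\omega_b-\omega_a$ and take the adiabatic limit, in which $B\gg\sqrt\kappa$.

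\subsection{Variance of the graviton number}

Let us first take $\kappa$, $\Gamma_c$ and $\sigma_c$ to be constant. We define
\begin{equation}
p=\frac{2\Gamma}{\cT}\ ,\qquad q=\sum_c\sigma_c\frac{m_c^2\Gamma_c}{4\Gamma}\ ,
\end{equation}
so that $p=q=1$ for pure quadrupole radiation in the vacuum. We expand the filter as $w(\omega)=\int ds\,\tilde w(s)e^{i\omega s}/2\pi$. The component $e^{i\omega s}$ delays the wave by $s$, and
\begin{equation}
\beta(t-s)=\beta(t)\,e^{i\omega(t)s}e^{-i\theta}\ ,\qquad \theta=\frac{\kappa s^2}{2}\ .
\end{equation}
Since $\theta$ is even in $s$, the Fourier coefficients of $U$ and $V$, regarded as functions of $\omega(t)$, are $\tilde w\cos\theta$ and $-\tilde w\sin\theta$. Equation~\eqref{aux} reduces to $\dot y=2pV$ and $\dot W=\kappa y/2$. A time derivative acts as $i\kappa s$, so the coefficient of $2W$ is $p\,\tilde w\sin\theta/\theta$.

The integrand of Eq.~\eqref{variance} is $\Gamma[\sigma(U-2W)^2+\sigma V^2+(q-\sigma)(2W)^2]$. Parseval's identity then gives
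\begin{equation}
\Var(N_w)=\rho\int\frac{ds}{2\pi}\,|\tilde w(s)|^2S(\theta)\ ,\qquad
S(\theta)=\sigma\left(1-p\,\frac{\sin2\theta}{\theta}\right)+p^2q\,\frac{\sin^2\theta}{\theta^2}\ .
\label{S}
\end{equation}
A coherent state would have $S=1$. For $\sigma=p=q=1$ we find instead $S=\theta^2+O(\theta^4)$. Fluctuations of the spectrum are thus suppressed on all frequency scales larger than $\sqrt\kappa$. Appendix B recovers this function from an exact many-graviton state, without linearization.

For the band, $|\tilde w|^2=4\sin^2(Bs/2)/s^2$. We separate the constant
\begin{equation}
S_0\equiv S(0)=\sigma(1-p)^2+p^2(q-\sigma)\ ,
\end{equation}
which contributes $\rho BS_0$. The function $(S-S_0)/s^2$ is integrable. By the Riemann--Lebesgue lemma, we may replace $\sin^2(Bs/2)$ by $1/2$ in the remainder as $B/\sqrt\kappa\to\infty$. We need the Mellin integrals
\begin{equation}
\int_0^\infty\frac{d\theta}{\theta^{3/2}}\left(1-\frac{\sin2\theta}{2\theta}\right)=\frac{4\sqrt\pi}{3}\ ,\qquad
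\int_0^\infty\frac{d\theta}{\theta^{3/2}}\left(1-\frac{\sin^2\theta}{\theta^2}\right)=\frac{16\sqrt\pi}{15}\ .
\end{equation}
The remainder is then
\begin{equation}
\frac{\rho}{\pi}\sqrt{\frac\kappa2}\int_0^\infty\frac{d\theta}{\theta^{3/2}}\,(S-S_0)
=\frac{8}{15}\left(5\sigma p-2p^2q\right)\rho\sqrt{\frac{\kappa}{2\pi}}\ .
\label{twoedges}
\end{equation}
It is independent of the bandwidth. The symmetry $s\to-s$ exchanges the two edges, so each supplies one half.

In a real inspiral, the parameters vary across the band. An edge, however, is crossed in a time $\kappa^{-1/2}$, during which they change only by a fraction $\sqrt\epsilon$. Appendix A shows that each term is then evaluated with the local parameters. We arrive at
\begin{equation}
\Var(n)=\int_{\omega_a}^{\omega_b}d\omega\,\rho\,S_0
+\frac{4}{15}\sum_{e=a,b}\left[\left(5\sigma p-2p^2q\right)\rho\sqrt{\frac{\kappa}{2\pi}}\,\right]_{\omega_e}
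+o\!\left(\av{n}\sqrt\epsilon\right),
\label{mainvar}
\end{equation}
where $\av{n}=\int_{\omega_a}^{\omega_b}\rho\,d\omega$ at leading order. For $\sigma=p=q=1$, this is Eq.~\eqref{intro1}.

\subsection{Fano factor in the Minkowski vacuum}

The first term of Eq.~\eqref{mainvar} arises because the uncounted multipoles remove a random amount of angular momentum. At order $v^2$, the powers in the $(2,1)$, $(3,3)$ and $(3,1)$ modes relative to the $(2,2)$ mode are $(1-4\nu)v^2$ times $1/36$, $1215/896$ and $1/8064$, respectively~\cite{Blanchet}. Each enters $q-1$ with the weight $m_c/2$, while $(1-p)^2=O(v^4)$. In the vacuum, therefore,
\begin{equation}
S_0=\left(\frac1{72}+\frac{3645}{1792}+\frac1{16128}\right)(1-4\nu)v^2+O(v^4)
=\frac{1835}{896}(1-4\nu)v^2+O(v^4)\ .
\end{equation}
By Eq.~\eqref{newton}, the average of $v^2$ with the weight $\rho\,d\omega$ is $v_av_b$, and each edge contributes $(2/15)J\sqrt{\epsilon/2\pi}$ to the variance. Dividing by $\av{n}\simeq(J_a-J_b)/2$, we obtain
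\begin{equation}
F=v_av_b\left[\frac4{15}\sqrt{\frac{24\nu}{5\pi}}\;\frac{v_a^{3/2}+v_b^{3/2}}{v_b-v_a}
+\frac{1835}{896}(1-4\nu)\right]+o(v_a^{5/2})
\label{Fvac}
\end{equation}
at fixed $f_b/f_a$. For one octave, this reads
\begin{equation}
F\simeq3.86\sqrt\nu\,v_a^{5/2}+2.58\,(1-4\nu)\,v_a^2\ .
\label{Foct}
\end{equation}
Thus the gravitons are strongly sub-Poissonian throughout the early inspiral, for every mass ratio.

Table~\ref{tab} gives three examples. Since $\delta n$ is a quadrature whose variance is $F$ times the vacuum value, we also list the effective squeezing parameter $r=-\frac12\ln F$. The masses in the first two rows are those of GW150914. The squeezing exceeds that generated by the quadratic coupling to a prescribed orbit~\cite{KST1} by about four orders of magnitude. The second row lies below the frequency range found in Ref.~\cite{KST2}.

\begin{table}[ht]
\centering
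\begin{tabular}{ccccc}
\hline
Masses [$M_\odot$] & Band [Hz] & $\av{n}$ & $F$ & $r$\\
\hline
$36+29$ & $10$--$20$ & $4\times10^{78}$ & $4\times10^{-2}$ & $1.6$\\
$36+29$ & $0.01$--$0.02$ & $4\times10^{79}$ & $1.5\times10^{-4}$ & $4.4$\\
$1.4+1.4$ & $20$--$40$ & $2\times10^{76}$ & $5\times10^{-3}$ & $2.6$\\
\hline
\end{tabular}
\caption{Leading-order values from Eqs.~\eqref{newton} and \eqref{Foct} in the Minkowski vacuum. Frequencies refer to the source frame.}
\label{tab}
\end{table}

\section{Criterion for nonclassical gravitons}

A background multiplies the noise in Eq.~\eqref{mainvar} by a factor of order $\sigma$. Much of this noise is due to the choice of filter. In this section, we optimize the filter and then show that no other measurement tolerates a larger background, at leading order. The ratio $\omega_b/\omega_a$ is held fixed. Errors of relative order $\epsilon$ are included in $O(v^2)$.

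\subsection{Optimal filter}

Let $w(\omega)\geq0$ be smooth and supported inside the band. We count all multipoles, with the weights
\begin{equation}
w_c(\omega)=\frac{m_c}{2}\,w\!\left(\frac{2\omega}{m_c}\right).
\label{weights}
\end{equation}
Expanding $w_c(i\partial_t)$ about the instantaneous frequency in Eq.~\eqref{UV} gives
\begin{equation}
U_c=\frac{m_c}{2}\,w+O(\epsilon^2)\ ,\qquad
V_c=\frac{\dot A_c}{A_c}\,w'+\frac{\kappa}{2}\,w''+O(\epsilon^3)\ ,
\end{equation}
where $w$ and its derivatives are evaluated at $\omega(t)$. For the displayed terms, Eq.~\eqref{aux} is solved exactly by $y=w'$ and $W=w/2$, which give $D_c=0$ and $Z_c=\kappa w''/2$. The passage through the band lasts a time of order $1/(\epsilon\omega)$, so the remainders change $D_c$ and $Z_c$ by $O(\epsilon^2)$. To leading order,
\begin{equation}
\delta N_w=\frac12\int dt\,\kappa\,w''\sum_cA_cY_c\ .
\label{cancel}
\end{equation}
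The amplitude noise has canceled in every multipole. The absence of $w$ and $w'$ reflects two conservation laws: for $w=2$ the operator $N_w$ is the radiated angular momentum, and for $w=\omega$ it is the radiated energy.

Using $\Gamma\,dt=\rho\,d\omega$, we find
\begin{equation}
\frac{\Var(N_w)}{\av{N_{w^2}}}=R[w]\left[1+O(v^2)\right],\qquad
R[w]=\frac{\int d\omega\,\rho\,\sigma\kappa^2\,(w'')^2}{4\int d\omega\,\rho\,w^2}\ .
\label{R}
\end{equation}
Let $\lambda$ be the minimum of $R$ over functions with $w=w'=0$ at both edges. It is the lowest eigenvalue of
\begin{equation}
\left(\rho\,\sigma\kappa^2\,w''\right)''=4\lambda\,\rho\,w\ ,\qquad
w=w'=0\quad\text{at}\quad\omega=\omega_a,\ \omega_b\ ,
\label{beam}
\end{equation}
which is the equation of a clamped elastic beam. Note that $\lambda$ is of order $\sigma\epsilon^2$.

A passive filter needs $w\geq0$. This follows from a classical property of the clamped beam, whose argument we recall. Suppose that the left-hand side of Eq.~\eqref{beam} is nonnegative and not identically zero. Then $\rho\sigma\kappa^2w''$ is convex. The boundary conditions give $\int w''d\omega=\int\omega w''d\omega=0$, so $w''$ changes sign at least twice, and convexity forces the pattern $+,-,+$. Hence $w$ first rises and then falls, and $w\geq0$. The Green function is therefore nonnegative, and the lowest eigenfunction can be chosen nonnegative. It can be approximated by smooth nonnegative filters supported inside the band, with $R$ arbitrarily close to $\lambda$. By Eq.~\eqref{subP}, the count can thus be made sub-Poissonian when $\lambda<1$.

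\subsection{Bound on all other measurements}

Now consider any quadrature \eqref{Q} supported in the interval $t_a<t<t_b$ during which $\omega(t)$ crosses the band. We take the binary to have been inspiraling for a long time before $t_a$.

For $t<t_a$, Eq.~\eqref{aux} gives $\cT y=c_1$ and $\cT W=c_0+c_1\Omega$, with constants $c_0$ and $c_1$. The noise received before $t_a$ contributes to the variance at least
\begin{equation}
\int^{t_a}dt\,\frac{4\Gamma}{\cT^2}\,(c_0+c_1\Omega)^2\ .
\end{equation}
At early times, $\Gamma\simeq\cT/2\propto\Omega^{7/3}$ and $\Omega\propto|t|^{-3/8}$. The integral grows without bound with the age of the binary unless $c_0=c_1=0$. For an old binary, the minimum variance is therefore found among quadratures with $y=W=0$ at both $t_a$ and $t_b$. Equation~\eqref{variance} applies to these.

In terms of $D_c$ and $Z_c$, Eq.~\eqref{aux} reads
\begin{equation}
\cT\dot y=2\sum_cm_c\Gamma_cZ_c\ ,\qquad
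W=\int_{t_a}^t dt'\,\dot\Omega\,y+u(t)\ ,\qquad
u(t)\equiv\int_{t_a}^t\frac{dt'}{\cT}\sum_c\dot\Gamma_cD_c\ .
\label{DZ}
\end{equation}
Applying the Cauchy--Schwarz inequality to the first equation gives
\begin{equation}
\frac14\int dt\,\sigma\Gamma\,\dot y^2\leq\left[1+O(v^2)\right]\cV\ .
\label{ybound}
\end{equation}
We use units with $\omega_a=1$ and write $\|g\|^2=\int_{t_a}^{t_b}\Gamma g^2dt$. We also set $\xi=\sqrt{\cV/\sigma(\omega_a)}$, and denote by $C$ constants independent of $\epsilon$ and of the quadrature. The interval has length $O(1/\epsilon)$, and $|\dot\Gamma_c|\leq C\epsilon\Gamma_c$. The Cauchy--Schwarz inequality, applied to $u$ and to $y=\int\dot y\,dt$, then gives
\begin{equation}
\big\|\max|u|\,\big\|\leq C\xi\ ,\qquad \|\epsilon y\|\leq C\xi\ .
\label{small}
\end{equation}

We construct a trial function for $R$ by
\begin{equation}
w(\omega(t))=2\int_{t_a}^tdt'\,\dot\Omega\,y+2u(t_b)\left(3z^2-2z^3\right),\qquad
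z=\frac{\omega(t)-\omega_a}{B}\ .
\end{equation}
It satisfies all four boundary conditions in Eq.~\eqref{beam}, because $y$ and $W$ vanish at the ends. Equation~\eqref{small} implies $\|2W-w\|\leq C\xi$ and $\|\kappa w''-\dot y\|\leq C\epsilon\xi$. From the definition of $\lambda$ and Eq.~\eqref{ybound},
\begin{equation}
\lambda\|w\|^2\leq\frac14\int dt\,\sigma\Gamma\,(\kappa w'')^2\leq\left[1+O(v^2)\right]\cV\ .
\end{equation}
On the other hand, $U_c=m_cW+D_c$ and $V_c=Z_c+O(\epsilon)y$. The triangle inequality gives
\begin{equation}
\sqrt{\cV_0}\leq\left[1+O(v^2)\right]\|w\|+C\xi\ .
\end{equation}
Since $\lambda\leq C\sigma\epsilon^2$, we have $\xi\leq C\epsilon\sqrt{\cV/\lambda}$. Combining the last two inequalities yields
\begin{equation}
\frac{\cV}{\cV_0}\geq\lambda\left[1-O(v^2)\right]
\end{equation}
for every quadrature. When the right-hand side exceeds one, the Gaussian state of the emitted modes is classical, and no measurement on them can show otherwise.

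Together with Section 5.1, this establishes the criterion
\begin{equation}
\text{nonclassical state}\quad\Longleftrightarrow\quad
F<1\ \text{for some passive filter}\quad\Longleftrightarrow\quad\lambda<1\ ,
\label{criterion}
\end{equation}
up to a relative correction $O(v^2)$ in the threshold. It refers to the modes with $m_c>0$ emitted between $t_a$ and $t_b$. The primordial partners with $m_c<0$ carry no signal from the binary and are not included.

\subsection{Application to inflation}

For constant coefficients, the minimum of $\int(w'')^2d\omega/\int w^2d\omega$ is $(\mu/B)^4$, where $\mu\simeq4.730$ is the first positive root of $\cos\mu\cosh\mu=1$. For a narrow band, $\lambda$ therefore reduces to
\begin{equation}
\Lambda(f)=\frac{\mu^4\sigma\kappa^2}{4B^4}\simeq3.17\,(1+2\bar n)\,\frac{\dot f^2}{\Delta f^4}\ ,
\end{equation}
which gives Eq.~\eqref{intro2}. For a wide band, $\rho\propto\omega^{-4/3}$ decreases with frequency, while $\rho\sigma\kappa^2\propto\sigma\omega^6$ increases, both in the vacuum and for the spectrum \eqref{inflation}. Bounding the weights in $R$ by their values at the edges gives
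\begin{equation}
\Lambda(f_a)\leq\lambda\leq\Lambda(f_b)\ .
\end{equation}

Let us take the octave from $f/2$ to $f$, with $f\ll f_1$, so that $\sigma\simeq(f_1/f)^4/2$. Substituting Eq.~\eqref{newton}, we find
\begin{equation}
\left(\frac{f_*}{32f}\right)^{2/3}\leq\lambda\leq\left(\frac{f_*}{f}\right)^{2/3},\qquad
f_*=\left[2\mu^4\left(\frac{48}{5}\right)^2\right]^{3/2}f_1\,(\pi G\cM f_1)^5\ .
\end{equation}
The gravitons can thus be made sub-Poissonian, for any squeezing phase, if
\begin{equation}
f>f_*\simeq25~{\rm MHz}\left(\frac{\cM}{10^{-6}M_\odot}\right)^5\left(\frac{H}{10^{-4}M_{\rm p}}\right)^3 ,
\label{fstar}
\end{equation}
and their state is classical if $f<f_*/32$. The frequency must of course lie within the inspiral. For equal masses and the reference values in Eq.~\eqref{fstar}, $v\simeq0.1$ at $f=f_*$.

For GW150914 and $H=10^{-4}M_{\rm p}$, the band from 10 to 20~Hz has $\lambda>10^{27}$. Our conclusion for this source is thus opposite to that of Ref.~\cite{KST2}. The binary produces sub-Poissonian gravitons by itself, and a GUT-scale background destroys this property. Weaker backgrounds are tolerated even when they are highly occupied. For two neutron stars of $1.4M_\odot$ between 50 and 100~Hz, with the spectral shape \eqref{inflation}, the condition $\bar n(100~{\rm Hz})<3\times10^3$ is sufficient.

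\section{Conclusion}

We have calculated the graviton number statistics of a circular inspiral, including the recoil of the orbit. In the Minkowski vacuum, the Fano factor in a frequency band is given by Eq.~\eqref{Fvac} and is much smaller than unity. A coherent state therefore reproduces the mean wave but not its fluctuations. In a background, the emitted state depends only on the occupation number, and Eq.~\eqref{criterion} decides whether it is nonclassical. HBT interferometry with the filter \eqref{weights} reaches this threshold.

These results hold for the Hamiltonian \eqref{ham}, at leading order in $1/J$ and in the adiabatic expansion. We have not included spins, eccentricity, horizon absorption, matter around the binary or the nonlinear graviton couplings. The statistics are conditional on the masses, and an average over uncertain masses would add classical variance. Likewise, waves from other sources act as a displacement when they are known, but must be included in $\bar n$ when they are averaged over.

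Nor do the results remove the obstacles to detection. In the vacuum, collecting a fraction $\eta$ of the $(2,2)$ mode amounts to replacing $w$ by $\eta w$ in Eq.~\eqref{fano}. This leaves $g^{(2)}<1$ unchanged, but the Fano factor becomes $1-\eta(1-F)$. The solid angle and the coupling of any realistic detector make $\eta$ extremely small~\cite{Carney,Miyauchi,Bao}. What we have shown is that ordinary inspirals, in a sufficiently quiet background, are sources of strongly nonclassical gravitational radiation. It would be interesting to extend the analysis to eccentric orbits, where two actions evolve together.

\appendix

\section{Edge contributions for a general inspiral}

Here we derive Eq.~\eqref{mainvar} for varying parameters. We use units with $\omega_a=1$. The frequency and the relative amplitudes are fixed smooth functions of $\epsilon t$ with bounded derivatives, with $\dot\omega>0$ and $|d^kA_c/dt^k|\leq C_k\epsilon^kA$. To make the spectrum well defined, we switch the amplitudes on and off exponentially, far outside the band and on the time scale $1/\epsilon$. The integral of $A$ from $t$ to the nearer end is then at most $CA(t)/\epsilon$. The result will not depend on this switching.

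The band filter is the difference of two steps, and Eqs.~\eqref{aux}, \eqref{master} and \eqref{UV} are linear in the filter. We first consider one step, $w=\Theta(\omega-\omega_e)$. Let $\omega(t_e)=\omega_e$ and $x=\sqrt{\kappa_e}\,(t-t_e)$, where the subscript $e$ denotes values at the edge. We claim that
\begin{equation}
w(i\partial_t)\beta=\Theta(x)\,\beta+e^{-i\omega_et}\,\mathcal E(x)\ ,\qquad
|\partial_x^k\mathcal E|\leq\frac{C_kA_e}{(1+|x|)^{k+1}}\quad(x\neq0)\ ,
\label{edgewave}
\end{equation}
up to terms that are smaller than every power of $\epsilon$ and decay rapidly in $\epsilon t$.

For $x<0$, write the step as a smooth function supported strictly above $\omega_e$, plus a function supported in a small fixed interval $[\omega_e,\omega_e+d]$. The first part is negligible, because $\omega(t)$ lies outside its support. In the second part, stationary phase~\cite{Hormander} gives the Fourier transform of $\beta$ as a smooth amplitude times $e^{i\Psi(\omega)}$, where $\Psi'(\omega)$ is the time at which the frequency equals $\omega$. The amplitude has modulus $A\sqrt{2\pi/\kappa}\,[1+O(\epsilon)]$.

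In terms of $\zeta=(\omega-\omega_e)/\sqrt{\kappa_e}$, the phase of the inverse transform has a derivative of modulus at least $(|\zeta|+|x|)/C$. Repeated integration by parts, with boundary terms at $\zeta=0$, gives Eq.~\eqref{edgewave}. For $x>0$, we apply the same argument to $1-w$. At fixed $x$ and $\zeta$, the phase tends to $\zeta^2/2-x\zeta$ up to a constant, and the same integrations by parts control large $\zeta$ uniformly. Hence, apart from a constant phase, $\mathcal E/A_e$ converges to its value for a linear chirp.

We solve Eq.~\eqref{aux} by integrating from the past for $x<0$ and from the future for $x>0$. This is allowed because $\cT y$ and $\cT W$ vanish at both ends. The first term of Eq.~\eqref{edgewave} gives $y=0$ and $2W=p\,\Theta(x)$. The second gives $A(U+iV)=\mathcal Ee^{i\psi}$, where $\psi=2\Phi-\omega_et$.

Let $h=\min(1+|x|,\epsilon^{-1/2})$. For $|x|\geq1$ we have $|d\psi/dx|\geq h/C$, and each $x$ derivative of $A$, $\mathcal E$ or $(d\psi/dx)^{-1}$ improves its bound by a factor $C/h$. Each integration of the oscillating terms over $x$ therefore gains a factor $1/h$. Using $dt\sim\epsilon^{-1/2}dx$, we find that the edge parts of $y$ and $W$ obey
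\begin{equation}
|\dot A_c\,y|\leq\frac{C\sqrt\epsilon\,A_e}{(1+|x|)\,h}\ ,\qquad
|A_cW|\leq\frac{CA_e}{(1+|x|)\,h^2}\ .
\label{edgebounds}
\end{equation}
These estimates are uniform in $\epsilon$, so the edge part of $W$ also converges pointwise to that of a linear chirp.

For the band, the coefficients $A_cD_c$ and $A_cZ_c$ are now sums of a bulk part supported on $[t_a,t_b]$ and two edge parts. In Eq.~\eqref{variance}, the square of the bulk part gives $\int\rho S_0\,d\omega$. We measure the remaining terms in units of $\Gamma_e/\sqrt{\kappa_e}\sim\av{n}\sqrt\epsilon$.

Each edge part is bounded by $CA_e/(1+|x|)$, so the integral of its square converges by dominated convergence. The overlap of the two edge parts tends to zero, since they are separated by a distance of order $\epsilon^{-1/2}$ in $x$. The cross term between the bulk and an edge involves only $W$ and $U$. Within the band, the edge part of $W$ is $O(|x|^{-3})$ by Eq.~\eqref{edgebounds}. The edge part of $U$ oscillates, and one integration by parts bounds its contribution from $|x|>x_0$ by $C/x_0^2$. The cross term therefore converges as well.

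Each edge thus contributes, in the limit, the same amount as an edge of a linear chirp with the local parameters. This is one half of Eq.~\eqref{twoedges}, which proves Eq.~\eqref{mainvar}.

\section{An exactly solvable cascade}

We check Eq.~\eqref{S} without linearizing. Consider one channel in the vacuum with a constant rate $\Gamma$. After $K$ emissions, let the source have energy $E_K=-\omega_0K-\chi K(K-1)/2$. Successive transition frequencies then differ by $\chi$, and $\kappa=\chi\Gamma$. Starting from $K=0$, the amplitude for emissions at given ordered times in $[0,T]$ is
\begin{equation}
\Gamma^{K(T)/2}\,e^{-\Gamma T/2}\exp\left(-i\int_0^Tdt\,E_{K(t)}\right),
\end{equation}
where $K(t)$ counts the emissions before $t$. The squared modulus is the distribution of a Poisson process.

For $s>0$, define $\varrho_s=\int d\omega\,e^{i\omega s}b^\dagger(\omega)b(\omega)=\int dt\,b^\dagger(t+s)b(t)$. The function $S$ is the limit of $\av{\varrho_s\varrho_s^\dagger}/\Gamma T$ as $T\to\infty$. For $\chi s\notin2\pi\mathbb Z$, the mean $\av{\varrho_s}$ stays bounded and need not be subtracted. Normal ordering gives
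\begin{equation}
S=1+\frac2\Gamma\,{\rm Re}\int_0^\infty du\,\mathcal C(u)\ ,\qquad
\mathcal C(u)=\av{b^\dagger(t+s)\,b^\dagger(t+u)\,b(t+u+s)\,b(t)}\ .
\end{equation}

Let $u_-=\min(s,u)$ and $u_+=\max(s,u)$. In $\mathcal C(u)$, the ket contains extra emissions at $t$ and $t+u_-+u_+$, and the bra contains extra emissions at $t+u_-$ and $t+u_+$. If $K$ now counts the common emissions, the relative phase is
\begin{equation}
\chi\int_t^{t+u_-}K\,dt'-\chi\int_{t+u_+}^{t+u_++u_-}(K+1)\,dt'
=-\chi u_--\chi\int P\,dK\ .
\end{equation}
Here $P(t')$ is a trapezoid of height $u_-$, with sides of unit slope and a plateau of length $u_+-u_-$. The Poisson average of $e^{-i\chi\int P\,dK}$ is $\exp[\Gamma\int dt'(e^{-i\chi P}-1)]$. With $g(u)=\int_0^udt'(e^{-i\chi t'}-1)$, we obtain
\begin{equation}
\mathcal C(u)=\Gamma^2\exp\left[-i\chi u_-+\Gamma(u_+-u_-)\left(e^{-i\chi u_-}-1\right)+2\Gamma g(u_-)\right].
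\end{equation}
The integral over $u>s$ is elementary, and the exact result is $S=1+2\,{\rm Re}(I_1+I_2)$, where
\begin{equation}
I_1=\Gamma\int_0^sdu\,e^{-i\chi u+\Gamma(s-u)(e^{-i\chi u}-1)+2\Gamma g(u)}\ ,\qquad
I_2=\frac{e^{2\Gamma g(s)}}{e^{i\chi s}-1}\ .
\end{equation}

The limit of many gravitons is $\chi\to0$ at fixed $\kappa$. The exponent in $I_1$ becomes $-i\kappa su-i\chi u-\kappa\chi(su^2/2-u^3/6)+O(\chi^2)$. Writing $\alpha=\kappa s^2=2\theta$, we find
\begin{align}
{\rm Re}\,I_1&=\frac{\sin\alpha}{\chi s}+\frac{\cos\alpha}{2}-\frac{\alpha\sin\alpha}{3}
-\frac{\sin\alpha}{\alpha}+\frac{1-\cos\alpha}{\alpha^2}+O(\chi)\ ,\\
{\rm Re}\,I_2&=-\frac{\sin\alpha}{\chi s}-\frac{\cos\alpha}{2}+\frac{\alpha\sin\alpha}{3}+O(\chi)\ .
\end{align}
The singular terms cancel, leaving
\begin{equation}
S=1-\frac{\sin2\theta}{\theta}+\frac{\sin^2\theta}{\theta^2}+O(\chi)\ ,
\end{equation}
in agreement with Eq.~\eqref{S} for $\sigma=p=q=1$. In this example the emission times are exactly Poissonian, and the suppression of noise appears only when the gravitons are sorted by frequency.

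\end{document}
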